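\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sw}{{\mathsf w}}
\newcommand{\sv}{{\mathsf v}}
\newcommand{\hb}{{\hat\beta}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}
\title[The sharp threshold for rough SDEs]{Rough parabolic PDEs and the sharp threshold in the martingale problem for rough SDEs}
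\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $dX=b\,dt+g\,d\gamma+\sigma\,dW$, where $\sigma$ is nondegenerate and $\gamma$ is a geometric rough path of arbitrary H\"older exponent $\beta\in(0,1)$. Put $\alpha_\beta=\max\{2-2\beta,\frac1\beta-1\}$. We prove that the martingale problem is well posed and stable for $g\in C^\alpha$ with $\alpha>\alpha_\beta-\frac12$, and that stability fails at $\alpha=\alpha_\beta-\frac12$. The result covers distributional drifts, time-dependent coefficients and the $L_p$ scale, in which the threshold is also determined. For $\alpha>\alpha_\beta$, bounded $b$ and Lipschitz $\sigma$, we prove pathwise uniqueness. This extends a theorem of Bugini, Coghi, L\^e and Ling for $\beta>\frac12$. We also remove the Krylov-type restriction from their uniqueness statement.
\end{abstract}
\maketitle

\section{Introduction}
A differential equation driven by a $\beta$-H\"older rough path is uniquely solvable when its vector fields have more than $1/\beta$ derivatives \cite{Ly,FV}, and examples of Davie \cite{Da} show that uniqueness can fail with fewer. For ordinary differential equations, nondegenerate Brownian noise lowers the required regularity considerably \cite{Zv,Ve,FIR}. This paper determines the corresponding gain for the rough SDE
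\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+g_i(t,X_t)\,d\gamma^i_t+\sigma(t,X_t)\,dW_t,\qquad t\in[0,T].
\end{equation}
Here $W$ is a Brownian motion in $\R^d$ and $\gamma$ is a deterministic rough path over $\R^{d_1}$.

Bugini, Coghi, L\^e and Ling \cite{BCLL} treated the Young case $\beta>\frac12$. They assumed $g\in L^\infty_tW^{1,p}\cap C^{1/2}_tL_p$ and $b\in L^\infty_tL_q$, with $d<p<\infty$ and $p\le q\le\infty$, and a nondegenerate, uniformly continuous $\sigma$ that is H\"older in space. They proved that the martingale problem has exactly one solution satisfying certain Krylov--Young estimates, and they left the range $\beta\le\frac12$ open.

We treat every $\beta\in(0,1)$. The guiding principle is that $g\,d\gamma$ acts like a drift with $\alpha_\beta$ fewer spatial derivatives than $g$, where
\[
\hb:=\beta\wedge\tfrac12,\qquad
\alpha_\beta:=\frac{1-\beta}{\hb}=\begin{cases}2-2\beta,&\beta\ge\frac12,\\ \frac1\beta-1,&\beta\le\frac12.\end{cases}
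\]

\subsection{Notation}
Fix $p\in(d,\infty]$ and let $|f|_p:=\sup_z\|f\|_{L_p(B_1(z))}$. Let $(\Delta_j)_{j\ge0}$ be the Littlewood--Paley blocks and $S_n:=\sum_{j\le n}\Delta_j$. The uniformly local Besov space $\cB^\alpha$ has the norm $\sup_j2^{j\alpha}|\Delta_jf|_p$. It contains $B^\alpha_{p,\infty}$ and the H\"older--Zygmund space of order $\alpha$, with which it coincides if $p=\infty$. Also $L_q\subset\cB^0$ for $q\ge p$.

For a space $E$ of distributions, $L^\infty E$ consists of the bounded maps $t\mapsto f_t\in E$ that are measurable as distributions, and $C^\theta E$ of the $\theta$-H\"older ones. Time integrals are taken in the sense of distributions. We write $H_{s,t}=H_t-H_s$ for a path $H$, and $a=\sigma\sigma^\top$, $a:\nabla^2=a^{ij}\partial^2_{ij}$.

Let $N:=\lfloor1/\beta\rfloor$, so that $N-1\le\alpha_\beta<N$. For a Lipschitz path $\gamma$ and a word $\sw=i_1\cdots i_n$ of length $|\sw|=n$, put
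\[
\gamma^\sw_{s,t}:=\int_{s<r_1<\dots<r_n<t}d\gamma^{i_1}_{r_1}\cdots d\gamma^{i_n}_{r_n}.
\]
A \emph{geometric $\beta$-rough path} with bound $K$ is a uniform limit of such families $(\gamma^\sw)_{|\sw|\le N}$ satisfying $|\gamma^\sw_{s,t}|\le K|t-s|^{\beta|\sw|}$. These are the weakly geometric rough paths of \cite[Chapters 8, 9]{FV}. For $\beta>\frac12$ they are just the $\beta$-H\"older paths.

Let $V_i=g_i\cdot\nabla$, $V_\sw=V_{i_1}\cdots V_{i_n}$ and $g_\sw=V_\sw\id$. For $0<t-s\le1$, the \emph{Euler map} $\phi_{s,t}$ is defined by
\begin{equation}\label{euler}
M_{s,t}:=\int_s^tb_r\,dr+\sum_{1\le|\sw|\le N}g_\sw(s)\gamma^\sw_{s,t},\qquad
\mu_{s,t}:=S_nM_{s,t},\qquad \phi_{s,t}:=\id+\mu_{s,t},
\end{equation}
where $4^{-n}\le t-s<4^{1-n}$. Thus $\mu_{s,t}$ is the usual Euler increment, smoothed at the diffusive scale.

\subsection{Main results}
\begin{assumption}\label{ass}
Let $\beta,\kappa\in(0,1)$, $\rho\in(\alpha_\beta,N)$ and $0\le\eta<\eta_0:=\min\{\frac12,1-\frac dp,\kappa\}$.
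\begin{itemize}
\item[$(H^\gamma)$] $\gamma$ is a geometric $\beta$-rough path.
\item[$(H^b)$] $b\in L^\infty\cB^{-\eta}$.
\item[$(H^g)$] $g\in L^\infty\cB^{\rho-\eta}\cap C^{\hb\rho}\cB^{-\eta}$.
\item[$(H^\sigma)$] $\sigma\in L^\infty C^\kappa$, and $a$ is uniformly elliptic.
\end{itemize}
\end{assumption}
The bound $\rho<N$ is no restriction, since $(H^g)$ weakens as $\rho$ decreases. The hypotheses of \cite{BCLL} are contained in the case $\beta>\frac12$, $\eta=0$.

We call the data $(b,g,\sigma,\gamma)$ \emph{regular} if, in addition, $\gamma$ is Lipschitz and $b,g,\sigma$ are bounded together with all their spatial derivatives. A sequence of data \emph{converges} if it satisfies Assumption~\ref{ass} with common exponents and bounds, the $\gamma^\sw$ converge uniformly, and $b_t,g_t,\sigma_t$ converge as distributions for almost every $t$. By mollification, all data are limits of regular data.

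As is customary for distributional drifts, the test functions in our martingale problem are the solutions of the Kolmogorov equation (Definitions~\ref{def:L} and~\ref{def:MP}). No a priori estimate is imposed on the measure.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold and let $(s,x)\in[0,T)\times\R^d$.
\begin{enumerate}[(i)]
\item Equation \eqref{sde} has exactly one martingale solution $\bP^{s,x}$ starting from $(s,x)$. These measures form a Markov family.
\item For regular data, $\bP^{s,x}$ is the law of the classical solution. If the data converge and $x_n\to x$, then the corresponding martingale solutions converge weakly.
\item Weak solutions exist, and each has law $\bP^{s,x}$. There is $\eps>0$ such that, for every weak solution, every $q<\infty$ and all sufficiently fine partitions $\Pi$ of $[s,t]$,
\[
\Big\|X_t-x-\sum_{[r,r']\in\Pi}\mu_{r,r'}(X_r)-\int_s^t\sigma(r,X_r)\,dW_r\Big\|_{L_q(\Omega)}\les|\Pi|^\eps .
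\]
\end{enumerate}
\end{theorem}

For $\sigma=I$ and time-independent $g\in\cB^\alpha$, the theorem applies when
\[
\alpha>\alpha_c:=\alpha_\beta-\min\{\tfrac12,1-\tfrac dp\}.
\]
For example, $g$ may be a distribution if $\beta>\frac34$. For $\beta\le\frac12$, it suffices that $g\in C^\alpha$ with $\alpha>\frac1\beta-\frac32$. The threshold $\alpha_c$ is optimal for all $\beta$, $p$ and $d$.

\begin{theorem}\label{sharp}
Let $d_1\ge3$. Suppose that $\alpha<\alpha_c$, or that $\alpha=\alpha_c$ and $p\ge2d$. Then there are
\begin{itemize}
\item smooth time-independent $g^n$, bounded in $\cB^\alpha$ and converging as distributions to a constant, and
\item Lipschitz paths $\gamma^n$ with a common $\beta$-rough path bound, whose iterated integrals of orders $1,\dots,N$ tend to zero uniformly,
\end{itemize}
such that the solutions of $dX=g^n_i(X)\,d\gamma^{n,i}+dW$, $X_0=0$, do not converge in law to $W$. Hence no notion of solution satisfies Theorem~\ref{main}(ii) at this regularity.
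\end{theorem}

When $\eta=0$, other notions of solution are available. We recall them in Section~\ref{sec:classical} and prove that they give the same process.

\begin{theorem}\label{classical}
\begin{enumerate}[(i)]
\item Under the hypotheses of \cite{BCLL}, the martingale problem of \cite[Definition 4.1]{BCLL} has $\bP^{s,x}$ as its only solution. The Krylov--Young estimates need not be assumed.
\item Let Assumption~\ref{ass} hold with $\eta=0$ and $p=\infty$, and let $b$ be bounded and measurable. Then Davie solutions starting from $x$ exist, and each has law $\bP^{0,x}$. If $\sigma$ is also Lipschitz in space, uniformly in time, then they are strong and pathwise unique.
\end{enumerate}
\end{theorem}

We do not settle the endpoint $\alpha=\alpha_c$ when $p<2d$. Nor do we claim that $\alpha_\beta$ is the optimal threshold for pathwise uniqueness when $b=0$.

\subsection{Idea of the analysis and organization}
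For $\beta<\frac12$, the transport term $g\cdot\nabla u\,d\gamma$ moves points faster than diffusion does, so it is not a perturbation of the heat equation. We therefore estimate the \emph{inverse} $\Lambda$ of Zvonkin's transformation. It solves
\begin{equation}\label{inv}
d\Lambda+\tfrac12A:\nabla^2\Lambda\,dt=b\circ\Lambda\,dt+g_i\circ\Lambda\,d\gamma^i,\qquad
A:=\Sigma\Sigma^\top,\quad\Sigma:=(\nabla\Lambda)^{-1}\,\sigma\circ\Lambda,
\end{equation}
which is quasilinear but has no transport term.

The key fact is the following. For diffeomorphisms close to the identity in $\cB^{2-\eta}$, composition is Lipschitz in both arguments for the norm of $\cB^{-\eta}$. This is where $\eta<\min\{\frac12,1-\frac dp\}$ is needed. In that weak norm the Euler maps form a flow up to an error $|t-s|^{1+\eps}$, which suffices for an a priori estimate on $\Lambda$. A chain rule then turns \eqref{sde} into $dZ=\Sigma(t,Z)\,dW$.

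Section~\ref{sec:pde} contains the PDE theory. Theorems~\ref{main}, \ref{classical} and~\ref{sharp} are proved in Sections~\ref{sec:mp}, \ref{sec:classical} and~\ref{sec:sharp}, respectively.

\subsection{Literature discussion}
The closest work is \cite{BCLL}, from which we also take the use of $B_{p,\infty}$ spaces for maximal regularity. The intrinsic theory of rough SDEs is due to Friz, Hocquet and L\^e \cite{FHL}. For $\beta>\frac13$ they obtain uniqueness with Lipschitz $b,\sigma$ and $1/\beta$ derivatives of $g$. For $\beta\le\frac12$, Theorem~\ref{classical}(ii) lowers this threshold by one derivative, and Theorem~\ref{main} by three halves. On the other hand, \cite{FHL} allows degenerate noise, non-geometric drivers and fields controlled by $\gamma$, which we do not. Huber \cite{Hu} proves weak existence for unbounded coefficients and a Yamada--Watanabe theorem. Nilssen \cite{Ni} treats bounded drifts with smooth $g$.

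For $g=0$, well-posedness above regularity $-\frac12$ is known \cite{FIR,ZZ}, and our martingale problem is modelled on those of \cite{DD,CC}. Kremp and Perkowski \cite{KrP} showed that the usual weak formulation breaks down for rougher drifts. Hess-Childs and Rowan \cite{HR} showed that pathwise uniqueness can fail for drifts of any negative regularity.

The removal of the drift by a change of variables is Zvonkin's idea \cite{Zv}. Describing rough equations by Euler expansions and approximate flows comes from Davie \cite{Da}, Bailleul \cite{Ba}, and Brault and Lejay \cite{BL}. Our first counterexample uses the stochastic Stokes drift of Jansons and Lythe \cite{JL}.

\section{Rough parabolic PDEs}\label{sec:pde}
\subsection{Standing parameters and solution spaces}
Put $E_\nu:=\cB^{\nu-\eta}$, with norm $\|\cdot\|_\nu$. After increasing $\eta$ slightly and decreasing $\rho$, Assumption~\ref{ass} gives $\eta>0$ and, for some $\zeta>0$,
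\begin{equation}\label{stand}
b\in L^\infty E_\zeta,\qquad g\in L^\infty E_\rho\cap C^{\hb\rho}E_0,\qquad\rho=\alpha_\beta+\zeta<N .
\end{equation}
If Assumption~\ref{ass} holds with $\eta=0$ and $b=0$, interpolation gives \eqref{stand} also for small negative $\eta$. In this section we therefore assume $(H^\gamma)$, $(H^\sigma)$ and \eqref{stand} with $0<|\eta|<\eta_0$. We set $\eps:=\hb\zeta\in(0,\hb)$, so that $\beta+\hb\rho=1+\eps$.

Fix $\eta'\in(\eta,\eta_0)$ of the same sign as $\eta$, and let $E'_\nu$ and $\|\cdot\|'_\nu$ be the corresponding weaker spaces and norms. Fix $0<\delta<\eta_0-\max\{|\eta|,|\eta'|\}$. Then $E_1\subset E_1'\subset C^\delta$. Unless stated otherwise, constants depend only on $T$, the dimensions, the exponents and the bounds on the data. We often use interpolation between the $E_\nu$, and the bounds
\begin{equation}\label{smooth}
\|S_nF\|_{\nu'}\les2^{n(\nu'-\nu)}\|F\|_\nu,\qquad\|F-S_nF\|_\nu\les2^{-n(\nu'-\nu)}\|F\|_{\nu'}\qquad(\nu\le\nu').
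\end{equation}

Let $\cG:=\{\Psi:\|\Psi-\id\|_2\le c_0\}$, with a small constant $c_0$. This is a convex set of $C^1$ diffeomorphisms with $|\nabla\Psi-I|\le\frac12$. A \emph{multiplier} is a finite sum of finite products of elements of $E_1\cup C^\kappa$. Bounds for a multiplier mean bounds for its factors. We write $f^n\rightharpoonup f$ in $E_\nu$ if $f^n$ is bounded in $E_\nu$ and converges to $f$ as a distribution. The norms are lower semicontinuous under this convergence.

\begin{lemma}\label{tools}
Let $\Psi,\Phi\in\cG$.
\begin{enumerate}[(i)]
\item $\|mf\|_\nu\les\|m\|_{\nu\vee1}\|f\|_\nu$ for $\nu\ge0$.
\item If $m$ is a multiplier, then $\|mf\|_0\les\|f\|_0$ and $|\Delta_j(mf)-m\Delta_jf|_p\les2^{j(\eta-\delta)}\|f\|_0$.
\item $\|F\circ\Psi^{\pm1}\|_k\les\|F\|_k$ for $k=0,1,2$. Also $\|(\nabla\Psi)^{-1}\|_1\les1$ and $\|\Psi^{-1}-\id\|_2\les\|\Psi-\id\|_2$.
\item For $k=0,1$ we have $\|F\circ\Psi-F\circ\Phi\|_k\les\|\nabla F\|_1\|\Psi-\Phi\|_k$. Moreover, $\|F\circ\Psi-F\circ\Phi\|'_k\le o(1)\|F\|_k$ as $\|\Psi-\Phi\|_0\to0$.
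\item Let $f^n\rightharpoonup f$ in $E_0$. Let the uniformly bounded multipliers $m^n$ and the maps $\Psi^n\in\cG$ converge locally uniformly to a multiplier $m$ and to $\Psi$. Then $m^nf^n\rightharpoonup mf$ and $f^n\circ\Psi^n\rightharpoonup f\circ\Psi$ in $E_0$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app}. Parts (i)--(iii) also hold for the primed norms. By (v) and mollification, the usual product and chain rules remain valid for the expressions below.

We use three classical results. In them, $A$ is symmetric and uniformly elliptic, and $A\in L^\infty C^\vartheta$ for some $\vartheta\in(0,1)$.
\begin{enumerate}[(C1)]
\item If $c,f\in L^\infty C^\vartheta$ and $\varphi\in C^{2+\vartheta}$, then $\partial_tv+\frac12A:\nabla^2v+c\cdot\nabla v=f$ has a unique solution in $L^\infty C^{2+\vartheta}$ with terminal value $\varphi$. It is bounded in terms of these norms and the ellipticity \cite{KP}. It\^o's formula applies to $v$, and further spatial derivatives of the data pass to $v$.
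\item For bounded measurable $c$, the martingale problem for $\frac12A:\nabla^2+c\cdot\nabla$ is well posed and Markov. Its solution is continuous in the starting point and under $L_{1,\mathrm{loc}}$ convergence of $(A,c)$ with uniform bounds \cite[Chapters 7, 11]{SV}.
\item If moreover $A=\Sigma\Sigma^\top$ with $\Sigma$ uniformly Lipschitz in space, then $dZ=c\,dt+\Sigma\,dW$ has a pathwise unique strong solution \cite{Ve,XXZZ}.
\end{enumerate}

\subsection{The Euler maps}
\begin{lemma}\label{lem:euler}
Let $s<r<t$, with $\tau:=t-s$ sufficiently small. Then
\begin{equation}\label{mu}
\|\mu_{s,t}\|_2\les\tau^\eps,\qquad\|\mu_{s,t}\|_1\les\tau^{\beta\wedge(1/2+\eps)},\qquad\|\mu_{s,t}-M_{s,t}\|_0\les\tau^{1+\eps}.
\end{equation}
For regular data, we also have
\begin{equation}\label{flow}
\|\phi_{r,t}\circ\phi_{s,r}-\phi_{s,t}\|_0\les\tau^{1+\eps}.
\end{equation}
\end{lemma}
\begin{proof}
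\emph{Step 1: sizes.} Put $\nu_\sw:=\rho+1-|\sw|$, so that $\lfloor\nu_\sw\rfloor=N-|\sw|$. Words of length at least two occur only when $\beta=\hb$ and $\rho>1$. Lemma~\ref{tools}(i) and interpolation give, for $1\le|\sw|\le N$,
\begin{equation}\label{gw}
\|g_\sw(s)\|_{\nu_\sw}\les1,\qquad\|g_\sw(r)-g_\sw(s)\|_0\les\|g(r)-g(s)\|_{|\sw|-1}\les\tau^{\hb\nu_\sw}.
\end{equation}
Thus each summand of $M_{s,t}$ is $O(\tau^e)$ in $E_\nu$, where $(e,\nu)$ is $(1,\zeta)$ or $(\beta|\sw|,\nu_\sw)$. In both cases $e\ge\beta$ and $e+\nu/2\ge e+\hb\nu=1+\eps$. Now \eqref{smooth} yields \eqref{mu}. In particular, the Euler maps lie in $\cG$.

\emph{Step 2: a Taylor formula.} Let the data be regular, and put $\lambda:=(r-s)^{\hb}$ and $\mu:=\mu_{s,r}$. Freeze all vector fields at time $s$. For an integer $0\le k\le N-1$ set
\[
R_kF:=F\circ\phi_{s,r}-\sum_{0\le|\sv|\le k}\gamma^\sv_{s,r}V_\sv F .
\]
We claim that
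\begin{equation}\label{taylor}
\|R_kF\|_0\les\lambda^\nu\|F\|_\nu,\qquad k\le\nu\le k+1 .
\end{equation}
Clearly $\|R_kF\|_0\les\sum_{l\le k}\lambda^l\|F\|_l$. With $2^{-n}\approx\lambda$, this handles $F-S_nF$. By \eqref{smooth}, it remains to prove \eqref{taylor} for $\nu=k+1$ and smooth $F$.

Taylor's formula with integral remainder, Lemma~\ref{tools}(i),(iii) and $\|\mu\|_1\les\lambda$ give
\[
\Big\|F\circ\phi_{s,r}-\sum_{l\le k}\frac1{l!}\nabla^lF[\mu^{\otimes l}]\Big\|_0\les\lambda^{k+1}\|F\|_{k+1}.
\]
Let $\bar M:=\sum_{1\le|\sw|\le k}g_\sw\gamma^\sw_{s,r}$. Its coefficients $g_\sw$ are bounded in the algebra $E_1$, and $\|\mu-\bar M\|_0\les\lambda^{k+1}$ because $\hb(k+1)\le1$. Since $\|\nabla^lF\|_1\les\|F\|_{k+1}$ for $l\le k$, we may replace $\mu$ by $\bar M$ with an admissible error. We may then expand and discard all products of total word length greater than $k$. The terms of total length $n\in\{1,\dots,k\}$ sum to
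\[
\sum_l\frac1{l!}\sum_{|\sw_1|+\dots+|\sw_l|=n}\gamma^{\sw_1}_{s,r}\cdots\gamma^{\sw_l}_{s,r}\,\nabla^lF[g_{\sw_1},\dots,g_{\sw_l}]=\sum_{|\sv|=n}\gamma^\sv_{s,r}V_\sv F .
\]
Indeed, both sides are the coefficient of $z^n$ in the expansion of $F(x^z_r)$, where $dx^z=z\,g_i(s,x^z)\,d\gamma^i$ and $x^z_s=x$. This proves \eqref{taylor}.

\emph{Step 3: composition.} By \eqref{mu}, up to $O(\tau^{1+\eps})$ in $E_0$, the difference in \eqref{flow} equals
\[
M_{s,r}+M_{r,t}\circ\phi_{s,r}-M_{s,t}.
\]
In $M_{r,t}$, replace $g_\sw(r)$ by $g_\sw(s)$, using \eqref{gw}. Then apply \eqref{taylor} to $\int_r^tb$ with $k=0$, $\nu=\zeta$, and to $g_\sw(s)$ with $k=N-|\sw|$, $\nu=\nu_\sw$. Every error is $O(\tau^{e+\hb\nu})=O(\tau^{1+\eps})$, and $M_{r,t}\circ\phi_{s,r}$ becomes
\[
\int_r^tb+\sum_{|\sw|\ge1,\ |\sv|+|\sw|\le N}\gamma^\sv_{s,r}\gamma^\sw_{r,t}\,g_{\sv\sw}(s).
\]
By Chen's identity, this is $M_{s,t}-M_{s,r}$.
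\end{proof}

\subsection{An intermediate case: equations without transport}
Let $I=[t_0,t_1]$. For $H:I\to E_0$, not necessarily continuous, define
\[
[H]:=\sup_{j\ge0,\ s<t}\frac{2^{-j\eta}|\Delta_jH_{s,t}|_p}{4^{-j}+t-s}.
\]
Note that
\begin{equation}\label{split}
[H]\le c\quad\text{if each }H_{s,t}=G^1+G^2\text{ with }\|G^1\|_2\le c\text{ and }\|G^2\|_0\le c\,(t-s).
\end{equation}

\begin{lemma}\label{schauder}
Let $A_t$ be measurable in $t$, symmetric and uniformly elliptic, and let its entries be uniformly bounded multipliers. Let $|I|$ be sufficiently small. If $v\in L^\infty E_2$ satisfies $v_{s,t}+\frac12\int_s^tA:\nabla^2v\,dr=H_{s,t}$ on $I$, then
\[
\sup_{t\in I}\|v_t\|_2\les\|v_{t_1}\|_2+[H].
\]
\end{lemma}
\begin{proof}
Write $\bar v:=\sup_t\|v_t\|_2$, $v^j:=\Delta_jv$ and $H^j:=\Delta_jH$. The equation gives $|v^0_s|_p\les\|v_{t_1}\|_2+[H]+|I|\bar v$ directly.

Let $j\ge1$, and fix $s$ and $x$. The function $\tilde v_r:=v^j_r-H^j_{s,r}$ is Lipschitz in $r\ge s$. It solves $\partial_r\tilde v+\frac12A_r(x):\nabla^2\tilde v=\frac12e^x_r$, where
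\[
e_r^x:=(A_r(x)-A_r):\nabla^2v^j_r-[\Delta_j,A_r]:\nabla^2v_r-A_r(x):\nabla^2H^j_{s,r}.
\]
Both $\tilde v_r$ and $e_r^x$ have spectrum in an annulus of size $2^j$. Hence
\[
v^j_s(x)=(k^x_{t_1}*\tilde v_{t_1})(x)-\frac12\int_s^{t_1}(k^x_r*e^x_r)(x)\,dr,
\]
where $k^x_r$ is the Gaussian density with covariance $\int_s^rA(x)$, smoothly cut off to such an annulus in frequency. Integration by parts in its Fourier integral gives, uniformly in $x$,
\[
|k^x_r(y)|\les e^{-c4^j(r-s)}\,2^{jd}(1+2^j|y|)^{-d-2}.
\]
Now take $|\cdot|_p$ in $x$, and use $|A_r(x)-A_r(y)|\les|x-y|^\delta$ and Lemma~\ref{tools}(ii). We get
\begin{align*}
2^{j(2-\eta)}|v^j_s|_p&\les\|v_{t_1}\|_2+[H]+4^j\int_s^{t_1}e^{-c4^j(r-s)}\big(2^{-j\delta}\bar v+(1+4^j(r-s))[H]\big)\,dr\\
&\les\|v_{t_1}\|_2+[H]+|I|^{\delta/2}\bar v .
\end{align*}
Take the supremum over $j$ and $s$, and absorb the last term.
\end{proof}

\begin{corollary}\label{solve}
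Let $\eta>0$ and let $A$, $I$ be as above. For $\varphi\in E_2$ and $f\in L^\infty E_0$, the problem $\partial_tv+\frac12A:\nabla^2v=f$, $v_{t_1}=\varphi$, has a unique solution in $L^\infty E_2$.

Suppose that $f\in L^\infty C^\vartheta$ for some $\vartheta>0$, and that $Z$ is a continuous local martingale with $d\langle Z\rangle_t=A_t(Z_t)\,dt$. Then $d(v_t(Z_t))=f_t(Z_t)\,dt+\nabla v_t(Z_t)\,dZ_t$.
\end{corollary}
\begin{proof}
Let $v^n$ be the solution from (C1) with data $S_n\varphi$ and $S_nf$. Apply Lemma~\ref{schauder} with $\eta$ and with $\eta'$. It shows that $v^n$ is bounded in $L^\infty E_2$ and Cauchy in $L^\infty E'_2$, and it gives uniqueness. Since $v^n$ and $\nabla v^n$ converge uniformly, It\^o's formula passes to the limit.
\end{proof}

\subsection{The general case}
\begin{theorem}[A priori estimates]\label{chart}
There are $\tau_0,C_0>0$ with the following property. On every $I=[t_0,t_1]$ with $|I|\le\tau_0$ there is $\Lambda:I\to\cG$ such that, with $A$ as in \eqref{inv},
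\begin{equation}\label{ch}
\|\Lambda_t-\id\|_2\le C_0|I|^\eps\le\frac{c_0}2,\qquad
\Big\|\Lambda_t-\phi_{s,t}\circ\Lambda_s+\frac12\int_s^tA:\nabla^2\Lambda\,dr\Big\|_0\le C_0(t-s)^{1+\eps}.
\end{equation}
We call such a $\Lambda$ a \emph{chart}. If the data converge and $\Lambda^n$ are charts for them, then along a subsequence $\Lambda^n$ and $\nabla\Lambda^n$ converge locally uniformly, and the limit is a chart for the limiting data.
\end{theorem}
\begin{proof}
\emph{Step 1: regular data.} Put $B:=b+g_i\dot\gamma^i$, and let $\Theta$ be the classical solution of
\begin{equation}\label{zv}
\partial_t\Theta+\tfrac12a:\nabla^2\Theta+B\cdot\nabla\Theta=0,\qquad\Theta_{t_1}=\id .
\end{equation}
By (C1), $t\mapsto\Theta_t-\id$ is Lipschitz with values in every $C^k_b$. Choose $c_1\le c_0$ such that $\|\Psi-\id\|_2\le c_1$ implies $\|\Psi^{-1}-\id\|_2\le c_0/2$. Let $J=[t',t_1]\subset I$ be the largest interval on which $\|\Theta_t-\id\|_2\le c_1$.

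On $J$ put $\Lambda_t:=\Theta_t^{-1}$. Differentiating $\Theta_t\circ\Lambda_t=\id$ gives \eqref{inv}, that is,
\[
\Lambda_{s,t}+\frac12\int_s^tA:\nabla^2\Lambda\,dr=H_{s,t}:=\int_s^tB_r\circ\Lambda_r\,dr .
\]
By Lemma~\ref{tools}(iii), $A$ satisfies the hypotheses of Lemma~\ref{schauder} with uniform constants. For small $\tau_0$ we also have $\phi_{s,t}\circ\Lambda_s\in\cG$. Set
\[
R_{s,t}:=H_{s,t}-\mu_{s,t}\circ\Lambda_s,\qquad Q:=\sup_{s<t\text{ in }J}\frac{\|R_{s,t}\|_0}{(t-s)^{1+\eps}}.
\]
Then $R_{s,t}$ is the expression in the second bound of \eqref{ch}.

We first check that $Q<\infty$. Write $\tau=t-s$, and allow constants to depend on the smooth norms of the data. In $E_0$ we have $H_{s,t}-(\int_s^tB)\circ\Lambda_s=O(\tau^2)$ and $\int_s^tB-M_{s,t}=O(\tau^{1+\hb\rho}+\tau^2)$. Together with \eqref{mu}, this gives $Q<\infty$.

We now bound $Q$ uniformly. For the midpoint $r$ of $[s,t]$,
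\[
R_{s,t}-R_{s,r}-R_{r,t}=(\phi_{r,t}\circ\phi_{s,r}-\phi_{s,t})\circ\Lambda_s+\big(\mu_{r,t}\circ\Lambda_r-\mu_{r,t}\circ\phi_{s,r}\circ\Lambda_s\big).
\]
Moreover, $\|\Lambda_r-\phi_{s,r}\circ\Lambda_s\|_0\les\tau+Q\tau^{1+\eps}$. Lemma~\ref{lem:euler} and Lemma~\ref{tools}(iii),(iv) therefore give
\[
Q\le2^{-\eps}Q+C(1+Q|I|^\eps).
\]
Hence $Q\les1$ for small $\tau_0$.

Since $\|\mu_{s,t}\circ\Lambda_s\|_2\les\tau^\eps$, \eqref{split} yields $[H]\les|I|^\eps$. By Lemma~\ref{schauder}, $\|\Lambda_t-\id\|_2\les|I|^\eps$ on $J$. For small $\tau_0$ this forces $\|\Theta_t-\id\|_2\le c_1/2$ on $J$. By continuity $J=I$, and \eqref{ch} follows.

\emph{Step 2: limits.} By \eqref{ch} and \eqref{mu}, the maps $\Lambda^n-\id$ are bounded in $L^\infty E_2\cap C^\eps E_0$. By interpolation they are equicontinuous in time with values in $E_2'\subset C^{1+\delta}$. The Arzel\`a--Ascoli theorem gives the subsequence.

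The $g^n(s)$ converge for every $s$, by their time regularity. Lemma~\ref{tools}(v) then gives $g^n_\sw(s)\rightharpoonup g_\sw(s)$, and hence $\mu^n_{s,t}\circ\Lambda^n_s\rightharpoonup\mu_{s,t}\circ\Lambda_s$. It also gives $A^n:\nabla^2\Lambda^n\rightharpoonup A:\nabla^2\Lambda$ at almost every time. Thus \eqref{ch} passes to the limit. Approximation by regular data now proves existence in general.
\end{proof}

We define the Kolmogorov operator $\cL=\partial_t+\frac12a:\nabla^2+b\cdot\nabla+\dot\gamma^ig_i\cdot\nabla$ by differentiating along the Euler maps. The definition does not involve a chart.

\begin{definition}\label{def:L}
Let $J\subset[0,T]$ be a closed interval, $f\in L^\infty(J;E_0)$ and $u\in L^\infty(J;E_2)$. We write $\cL u=f$ on $J$ if, uniformly in $s<t$ in $J$,
\[
\Big\|u_t\circ\phi_{s,t}-u_s+\int_s^t\big(\tfrac12a:\nabla^2u-f\big)\,dr\Big\|_0'=o(t-s).
\]
\end{definition}
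Here and in the next proposition, we also allow a fixed linear function to be added to $u$.

\begin{proposition}[Chain rule]\label{chain}
Let $\Lambda$ be a chart on $I\supset J$, let $u,f$ be as above, and put $v_t:=u_t\circ\Lambda_t$. Then $\cL u=f$ on $J$ if and only if
\begin{equation}\label{veq}
v_{s,t}+\int_s^t\big(\tfrac12A:\nabla^2v-f\circ\Lambda\big)\,dr=0\qquad\text{for all }s<t\text{ in }J.
\end{equation}
In that case $t\mapsto u_t$ is uniformly continuous for the norm of $E'_2$.
\end{proposition}
\begin{proof}
Let $\tau=t-s$. We start from
\begin{equation}\label{incr}
v_{s,t}=(u_t\circ\phi_{s,t}-u_s)\circ\Lambda_s+G_{s,t}\cdot(\Lambda_t-\phi_{s,t}\circ\Lambda_s),
\end{equation}
where $G_{s,t}:=\int_0^1\nabla u_t\circ(\theta\Lambda_t+(1-\theta)\phi_{s,t}\circ\Lambda_s)\,d\theta$ is bounded in $E_1$. By \eqref{ch}, the last term of \eqref{incr} is $O(\tau)$ in $E_0$. So either condition in the statement implies $\|u_t\circ\phi_{s,t}-u_s\|'_0=O(\tau)$. Consequently $\|u_{s,t}\|_0'=O(\tau^\eps)$, and interpolation with the bound in $E_2$ gives $\|u_{s,t}\|'_2=o(1)$.

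By Lemma~\ref{tools}(iv), $\|G_{s,t}-\nabla u_r\circ\Lambda_r\|'_1=o(1)$ uniformly in $r\in[s,t]$. Thus, in $E_0'$, the last term of \eqref{incr} equals
\[
-\frac12\int_s^t(\nabla u\circ\Lambda)\cdot(A:\nabla^2\Lambda)\,dr+o(\tau).
\]
The spatial chain rule reads
\[
A:\nabla^2v=(a:\nabla^2u)\circ\Lambda+(\nabla u\circ\Lambda)\cdot(A:\nabla^2\Lambda).
\]
Put $h:=\frac12a:\nabla^2u-f\in L^\infty E_0$. By Lemma~\ref{tools}(iv), $\|h_r\circ\Lambda_r-h_r\circ\Lambda_s\|'_0=o(1)$. Hence the left-hand side of \eqref{veq} equals
\[
\Big(u_t\circ\phi_{s,t}-u_s+\int_s^th_r\,dr\Big)\circ\Lambda_s+o(\tau)\qquad\text{in }E_0'.
\]
That left-hand side is additive in the interval, so it is uniformly $o(\tau)$ exactly when it vanishes. Since composition with $\Lambda_s^{\pm1}$ is bounded on $E'_0$, the equivalence follows.
\end{proof}

\begin{corollary}
Let $\eta>0$, $\varphi\in E_2$ and $f\in L^\infty E_0$. There is a unique $u\in L^\infty E_2$ with $\cL u=f$ on $[0,T]$ and $u_T=\varphi$. It satisfies $\sup_t\|u_t\|_2\les\|\varphi\|_2+\sup_t\|f_t\|_0$.
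\end{corollary}
\begin{proof}
On short intervals, combine Proposition~\ref{chain}, Corollary~\ref{solve} and Lemma~\ref{schauder}. Solutions on adjacent intervals can be joined, because \eqref{veq} is additive in a chart around the junction.
\end{proof}

\section{Martingale problem and weak solutions for rough SDEs}\label{sec:mp}
\subsection{Definitions}
In this section $\eta>0$. A \emph{test pair} on $J$ is a pair $(u,f)$ with $u\in L^\infty(J;E_2)$, $f\in L^\infty(J;C^\vartheta)$ for some $\vartheta>0$, and $\cL u=f$ on $J$.

\begin{definition}\label{def:MP}
Let $X$ be the coordinate process on $C([0,T];\R^d)$. A probability measure is a \emph{martingale solution} starting from $(s,x)$ if $X=x$ on $[0,s]$ almost surely and
\[
u_t(X_t)-u_{t_0}(X_{t_0})-\int_{t_0}^tf_r(X_r)\,dr,\qquad t\in J,
\]
is a martingale for every $J=[t_0,t_1]\subset[s,T]$ and every test pair on $J$.

A \emph{weak solution} consists of a Brownian motion $W$ and a continuous adapted process $X$ on a filtered probability space. We require that $X=x$ on $[0,s]$ and that each of the processes above equals $\int_{t_0}^t(\nabla u\,\sigma)_r(X_r)\,dW_r$.
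\end{definition}
By Theorem~\ref{main}(ii), the resulting law does not depend on the auxiliary exponents.

\subsection{Existence, uniqueness and stability}
\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: change of variables.} Let $\Lambda$ be a chart on $I\subset[s,T]$, and put $Z_t:=\Lambda_t^{-1}(X_t)$. We claim that the martingale condition holds for all test pairs on subintervals of $I$ if and only if $Z$ solves the classical martingale problem for $\frac12A:\nabla^2$ on $I$.

If $v\in C_c^\infty(\R^d)$, then $u=v\circ\Lambda^{-1}$ and $f=\frac12(A:\nabla^2v)\circ\Lambda^{-1}$ form a test pair by Proposition~\ref{chain}. This gives one implication. Conversely, if $(u,f)$ is a test pair, then $v=u\circ\Lambda$ solves \eqref{veq}, and Corollary~\ref{solve} gives the martingale property.

Since $\nabla v\,\Sigma=(\nabla u\,\sigma)\circ\Lambda$, the same argument shows that the condition for a weak solution holds on $I$ if and only if $dZ=\Sigma(t,Z)\,dW$.

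\emph{Step 2: well-posedness.} Split $[s,T]$ into intervals of length at most $\tau_0$, and choose a chart on each. Each $A$ is uniformly elliptic and belongs to $L^\infty C^\delta$. By Step 1 and (C2), the conditional law of $X$ on each interval, given the past, is a uniquely determined function of its value at the left endpoint. Concatenating these kernels gives a solution. Any given time can be included among the endpoints, so the Markov property follows. This proves (i). Setting $dW=\Sigma^{-1}dZ$ on each interval yields a weak solution, and the law of any weak solution is a martingale solution.

\emph{Step 3: stability.} For regular data, take the chart constructed from \eqref{zv}. It\^o's formula and Step 1 show that the classical solution is a weak solution.

For convergent data, every subsequence has a further subsequence along which the charts converge on all the intervals of Step 2. Then $(\Lambda^n)^{\pm1}\to\Lambda^{\pm1}$ locally uniformly and $A^n\to A$ in $L_{1,\mathrm{loc}}$. By (C2), the kernels converge along convergent sequences of starting points. Hence their concatenations converge. By Step 2 the limit is $\bP^{s,x}$, whichever limiting charts were obtained. This proves (ii).

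\emph{Step 4: Riemann sums.} Group the intervals of $\Pi$ into boundedly many blocks of length at most $\tau_0$. It suffices to estimate the increment over one block $r_0<\dots<r_n$. Take a chart on this block and put
\[
H_{r,r'}:=\Lambda_{r,r'}+\frac12\int_r^{r'}A:\nabla^2\Lambda,\qquad H^\Pi_r:=\sum_{k:\,r_k<r}\mu_{r_k,r_{k+1}}\circ\Lambda_{r_k}.
\]
An increment $(H^\Pi-H)_{r,r'}$ consists of the remainders in \eqref{ch} over the complete intervals in $[r,r']$, at most two increments of $H$ over incomplete intervals, and at most one further jump of $H^\Pi$. By \eqref{mu}, \eqref{ch} and \eqref{split}, $[H^\Pi-H]\les|\Pi|^\eps$.

Apply Corollary~\ref{solve} backwards on successive intervals. This gives $v\in\id+L^\infty E_2$ with
\[
v_{r_n}=\Lambda_{r_n},\qquad v_{r,r'}+\frac12\int_r^{r'}A:\nabla^2v=H^\Pi_{r,r'}.
\]
By Lemma~\ref{schauder}, $\sup_r\|v_r-\Lambda_r\|_2\les|\Pi|^\eps$. It\^o's formula between the jumps of $v$ gives
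\[
X_{r_n}=v_{r_0}(Z_{r_0})+\sum_k\mu_{r_k,r_{k+1}}(X_{r_k})+\int_{r_0}^{r_n}(\nabla v\,\Sigma)_r(Z_r)\,dW_r .
\]
Since $\nabla\Lambda\,\Sigma=\sigma\circ\Lambda$, the Burkholder--Davis--Gundy inequality proves (iii).
\end{proof}

\section{Unconditional and pathwise uniqueness}\label{sec:classical}
Here Assumption~\ref{ass} holds with $\eta=0$. We apply Section~\ref{sec:pde} to the data $(0,g,\sigma,\gamma)$, with small $\eta<\eta'<0$. Thus the Euler maps and charts in this section do not contain $b$. For a chart on $I$, put
\[
\Theta:=\Lambda^{-1},\qquad Z_t:=\Theta_t(X_t),\qquad c:=(\nabla\Lambda)^{-1}\,b\circ\Lambda .
\]

\subsection{Removing the Krylov--Young property}
Assume the hypotheses of \cite{BCLL}, and let $\mathbb S_k:=L^\infty B^k_{p,\infty}\cap C^{1/2}B^{k-1}_{p,\infty}$. Let $\gamma^n$ be mollifications of $\gamma$. A solution $\bP$ in the sense of \cite[Definition 4.1]{BCLL}, starting from $(s,x)$, has the following properties.
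\begin{enumerate}[(a)]
\item For every $h\in\mathbb S_1$, the processes $D^n(h):=\int_s^\cdot h_r(X_r)\,d\gamma^n_r$ converge uniformly in probability to a process $D(h)$.
\item $\int_s^T|b_r(X_r)|\,dr<\infty$ almost surely.
\item For $u\in C_c^\infty([0,T]\times\R^d)$, the following process is a continuous martingale:
\[
u_t(X_t)-\int_s^t\big(\partial_tu+\tfrac12a:\nabla^2u+b\cdot\nabla u\big)_r(X_r)\,dr-D_t(g\cdot\nabla u).
\]
\end{enumerate}
We use two facts from that paper. First, $u\mapsto g\cdot\nabla u$ is bounded from $\mathbb S_2$ to $\mathbb S_1$ \cite[Lemma 2.11]{BCLL}. Second, the laws obtained by mollifying $b,\sigma,\gamma$ converge to such a solution \cite[Theorem 4.11]{BCLL}. Mollify $g$ as well and take a diagonal sequence, using (C2). Theorem~\ref{main}(ii) then shows that this solution is $\bP^{s,x}$. Only uniqueness remains.

\begin{proof}[Proof of Theorem~\ref{classical}(i)]
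\emph{Step 1: equicontinuity.} Each $D^n$ is a continuous linear map from the Banach space $\mathbb S_1$ to $L_0(\bP;C([s,T]))$. By (a) and the Banach--Steinhaus theorem, these maps are equicontinuous. Hence
\begin{equation}\label{BS}
D^n(h_n)-D(h_n)\to0\quad\text{uniformly in probability, whenever }h_n\text{ converges in }\mathbb S_1 .
\end{equation}

\emph{Step 2: the equation for $Z$.} Mollify $g,\sigma$ in space and time to obtain $g^n,\sigma^n$. Let $\Theta^n$ solve \eqref{zv} on $I$ for the data $(0,g^n,\sigma^n,\gamma^n)$. For fixed $\gamma^n$, (C1) bounds $\|\Theta^n-\id\|_{C^2_b}$ independently of this mollification. We can therefore take it so fine that
\begin{equation}\label{fine}
\big(\|a^n-a\|_{L_\infty}+\|\dot\gamma^n\|_{L_\infty}\|g^n-g\|_{L_\infty}\big)\big(1+\sup_t\|\Theta^n_t-\id\|_{C_b^2}\big)^2\to0 .
\end{equation}
Pass to a subsequence along which the charts $\Lambda^n=(\Theta^n)^{-1}$ converge to a chart $\Lambda$. These choices do not depend on $\bP$.

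Fix $v\in C_c^\infty(\R^d)$ and put $u^n:=v\circ\Theta^n$. These functions are smooth, have a common compact support, and are bounded in $L^\infty E_2=L^\infty\cB^{2+|\eta|}$. By \eqref{incr}, $u^n_t\circ\phi^n_{r,t}-u^n_r$ is $O(t-r)$ in $E_0$. It is also bounded in $E_2$, so it is $O((t-r)^{(1+|\eta|)/2})$ in $\cB^1$. By \eqref{mu} and Lemma~\ref{tools}(iv),
\[
\|u^n_t\circ\phi^n_{r,t}-u^n_t\|_1\les(t-r)^{\beta\wedge(1/2+\eps)}.
\]
Thus $u^n$ is bounded in $C^\theta\cB^1$ for some $\theta>\frac12$. It converges uniformly, and hence in $\mathbb S_2$ by interpolation. So \eqref{BS} applies to $h_n:=g\cdot\nabla u^n$, extended constantly in time outside $I$.

Apply (c) to a smooth extension of $u^n$. By \eqref{zv} and \eqref{fine}, the increments on $I$ of
\[
u^n_t(X_t)-\int_{t_0}^t\Big(\tfrac12(A^n:\nabla^2v)\circ\Theta^n+b\cdot\nabla u^n+e^n\Big)_r(X_r)\,dr+D^n_t(h_n)-D_t(h_n)
\]
are those of a continuous martingale, where $e^n\to0$ uniformly. Let $n\to\infty$, using (b) and \eqref{BS}. A limit, uniformly in probability, of continuous martingales started at zero is a local martingale. Therefore $Z$ solves the local martingale problem for $\frac12A:\nabla^2+c\cdot\nabla$ on $I$. Here $c\in L^\infty L_q$ and $\int_I|c_r(Z_r)|\,dr<\infty$ almost surely.

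\emph{Step 3: uniqueness for $Z$.} We now use Lemma~\ref{schauder} with a small positive exponent $\eta_1$ in place of $\eta$. Put $\ell:=2/\eta_1$. Since $2^{-j\eta_1}\tau^{1-1/\ell}\le4^{-j}+\tau$, H\"older's inequality gives
\begin{equation}\label{Lr}
\Big[\int_{t_0}^\cdot f\,dr\Big]\les\Big(\int_I|f_r|_p^\ell\,dr\Big)^{1/\ell}.
\end{equation}
For $f\in C_c^\infty$, solve $\partial_tv+\frac12A:\nabla^2v=f$, $v_{t_1}=0$. By \eqref{Lr}, $|v|+|\nabla v|\les\|f\|_{L_\ell(I;L_p)}$. Let $T_R\le t_1$ be the time at which $\int_{t_0}^\cdot|c_r(Z_r)|\,dr$ reaches $R$, or $t_1$ if it never does. It\^o's formula gives
\[
\Big|\E\int_{t_0}^{T_R}f_r(Z_r)\,dr\Big|\les(1+R)\|f\|_{L_\ell(I;L_p)}.
\]
The stopped occupation measure thus has a density in the dual space, so the bound extends to Borel $f$. By localization, the spatial mollifications $c^k$ of $c$ satisfy $\int_I|c-c^k|_r(Z_r)\,dr\to0$ in probability.

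For $\varphi\in C_c^\infty$ and $t\in I$, let $v^k$ be the classical solution of $\partial_rv^k+\frac12A:\nabla^2v^k+c^k\cdot\nabla v^k=0$, $v^k_t=\varphi$. If $|I|$ is small, Lemma~\ref{schauder} and \eqref{Lr} bound $v^k$ and $\nabla v^k$ uniformly in $k$. By It\^o's formula,
\[
\varphi(Z_t)-v^k_r(Z_r)-\int_r^t\big((c-c^k)\cdot\nabla v^k\big)_{r'}(Z_{r'})\,dr'
\]
is a martingale increment, bounded in $L_2$ uniformly in $k$. The integral is therefore bounded in $L_2$, and it tends to zero in probability. Hence $\E(\varphi(Z_t)\mid\cF_r)=\lim_kv^k_r(Z_r)$ in $L_1$. The functions $v^k_r$ do not depend on $\bP$, and a subsequence converges locally uniformly. This determines the finite-dimensional distributions on successive intervals $I$, and hence $\bP$.
\end{proof}

\subsection{Davie solutions}
Let $p=\infty$ and let $b$ be bounded. Write $\E_s=\E(\cdot\mid\cF_s)$. Following \cite[Definition 4.2]{FHL}, we call a continuous adapted process $X$ a \emph{Davie solution} if
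\[
J_{s,t}:=X_{s,t}-\int_s^tb_r(X_r)\,dr-\int_s^t\sigma_r(X_r)\,dW_r-\sum_{1\le|\sw|\le N}g_\sw(s,X_s)\gamma^\sw_{s,t}
\]
satisfies, uniformly as $\tau=t-s\to0$,
\begin{equation}\label{davie}
\|J_{s,t}\|_{L_2}=o(\tau^{1/2}),\qquad\|\E_sJ_{s,t}\|_{L_2}=o(\tau).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{classical}(ii)]
Now $E_0'\subset L_\infty$. By \eqref{mu}, we may replace the sum in $J_{s,t}$ by $\mu_{s,t}(X_s)$. Proposition~\ref{chain} with $v=\id$ gives $\cL\Theta=0$. The first two spatial derivatives of $\Lambda$ and $\Theta$ are bounded and uniformly continuous in $(t,x)$. We show that, on $I$, \eqref{davie} is equivalent to
\begin{equation}\label{Zeq}
dZ_t=c_t(Z_t)\,dt+\Sigma_t(Z_t)\,dW_t .
\end{equation}

Assume \eqref{Zeq}. By \eqref{ch},
\[
X_t-\phi_{s,t}(X_s)=\Lambda_t(Z_t)-\Lambda_t(Z_s)-\frac12\int_s^t(A:\nabla^2\Lambda)_r(Z_s)\,dr+O(\tau^{1+\eps}).
\]
Apply It\^o's formula to the fixed function $\Lambda_t$. By uniform continuity,
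\[
J_{s,t}=\int_s^t\big((\nabla\Lambda_t-\nabla\Lambda_r)\Sigma_r\big)(Z_r)\,dW_r+o(\tau)\quad\text{in }L_2 .
\]
This implies \eqref{davie}.

Conversely, assume \eqref{davie}. Put $Y:=\phi_{s,t}(X_s)$ and $\xi:=X_t-Y$. Then $Y$ is $\cF_s$-measurable and $|Y-X_s|\les\tau^\eps$. Also $\xi-J_{s,t}=\int_s^tb\,dr+\int_s^t\sigma\,dW$ is $O(\tau^{1/2})$ in every $L_q$, $q<\infty$. From $\cL\Theta=0$ and Taylor's formula,
\[
Z_{s,t}=\nabla\Theta_t(Y)\xi+\tfrac12\nabla^2\Theta_t(Y)[\xi,\xi]-\frac12\int_s^t(a:\nabla^2\Theta)_r(X_s)\,dr+O\big(|\xi|^2(|\xi|^\delta\wedge1)\big)+o(\tau).
\]
The $O$-term is $o(\tau)$ in $L_1$, and $\E_s(\xi\otimes\xi)=\int_s^ta_r(X_s)\,dr+o(\tau)$ in $L_1$. Hence
\[
K_{s,t}:=Z_{s,t}-\int_s^tc_r(Z_r)\,dr-\int_s^t\Sigma_r(Z_r)\,dW_r
\]
satisfies $\|\E_sK_{s,t}\|_{L_1}=o(\tau)$. The first-order Taylor formula, with remainder $O(|\xi|^2\wedge|\xi|)$, gives $\|K_{s,t}\|_{L_2}=o(\tau^{1/2})$. Now $K$ is additive. Over finer and finer partitions, the sum of its conditional means tends to zero in $L_1$. The sum of the centred terms tends to zero in $L_2$, by orthogonality. Thus $K=0$, which is \eqref{Zeq}.

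Using a chart around a junction, this equivalence also shows that Davie solutions on adjacent intervals can be joined. Existence and uniqueness in law now follow from (C2). If $\sigma$ is Lipschitz in space, so is $\Sigma$, and (C3) gives strong existence and pathwise uniqueness.

Finally, approximate by regular data, mollifying the coefficients in space. Along a subsequence the coefficients of \eqref{Zeq} converge in $L_{1,\mathrm{loc}}$. By (C2) and Theorem~\ref{main}(ii), the law is $\bP^{0,x}$.
\end{proof}

\section{Optimality}\label{sec:sharp}
We prove Theorem~\ref{sharp} by two examples. The first covers $\alpha\le\alpha_\beta-\frac12$ and the second covers $\alpha<\alpha_\beta-1+\frac dp$. We label the components of $\gamma$ by $0,1,2$, set any others to zero, and suppress the index $n$.

\subsection{Small loops}
Suppose that $|\dot\gamma|\les\tau^{\beta-1}$ and that $\gamma^\sw_{k\tau,(k+1)\tau}=0$ for all $k$ and $1\le|\sw|\le N$. By Chen's identity, complete intervals $[k\tau,(k+1)\tau]$ can be deleted when computing $\gamma^\sw_{s,t}$. Hence
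\begin{equation}\label{loop}
|\gamma^\sw_{s,t}|\les((t-s)\wedge\tau)^{\beta|\sw|},\qquad1\le|\sw|\le N .
\end{equation}
As $\tau\to0$, such paths have the properties required in Theorem~\ref{sharp}.

Let $\mathsf a,\mathsf b$ be the horizontal and vertical unit steps in the plane. Define lattice paths by $\ell_0:=\mathsf b$ and $\ell_{k+1}:=\ell_k\,\mathsf a\,\ell_k^{-1}\mathsf a^{-1}$. By induction, the iterated integrals of $\ell_k$ of orders $1,\dots,k$ vanish. Also by induction, each vertical step of $\ell_k$ is taken at an abscissa $j\in\{0,\dots,k\}$, in the direction $(-1)^j$. Let $y=(y^0,y^1)$ run through $\ell_N$ at constant speed, with period one. Then
\begin{equation}\label{omega}
e^{i\pi y^0}\dot y^1=|\dot y^1|=:\omega,\qquad\int_0^1\omega=2^N .
\end{equation}

\subsection{A travelling wave}
Let $\alpha=\alpha_\beta-\frac12$. Only the first coordinate is involved, so take $d=1$. Put
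\[
g_0=1,\qquad g_1+ig_2=n^{-\alpha}e^{inx},\qquad z:=\gamma^1-i\gamma^2 .
\]
The fields are bounded in $\cB^\alpha$ and converge to $(1,0,0)$.

If $\beta>\frac12$, take $\gamma^0=0$ and $\dot z=n^{\alpha_\beta}e^{-in^2t}$. Then \eqref{loop} holds with $\tau=2\pi n^{-2}$. If $\beta\le\frac12$, fix a small $h_0>0$ and take
\[
\tau=h_0n^{-1/\beta},\qquad\gamma^0_t=\frac\pi n\,y^0(t/\tau),\qquad\dot z_t=n^{\alpha_\beta}\,\dot y^1(t/\tau)\,e^{-in^2\tau\lfloor t/\tau\rfloor}.
\]
On each $[k\tau,(k+1)\tau]$ this path is an affine image of $\ell_N$, so \eqref{loop} holds again.

In both cases $Y:=X-\gamma^0$ solves
\[
dY_t=\sqrt n\,\operatorname{Re}\big(c(n^2t)e^{inY_t}\big)\,dt+dW_t .
\]
In the first case $c(r)=e^{-ir}$. In the second, \eqref{omega} gives $c(r)=\omega(r/h)e^{-ih\lfloor r/h\rfloor}$, where $h:=n^2\tau\le h_0$.

Let $k(r):=\int_0^\infty e^{-r'/2}c(r+r')\,dr'$ and $U(t,x):=n^{-3/2}k(n^2t)e^{inx}$. Then $(\partial_t+\frac12\partial_x^2)U=-\sqrt n\,c(n^2t)e^{inx}$. It\^o's formula gives, in $L_2$,
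\[
\sqrt n\int_0^Tc(n^2t)e^{inY_t}\,dt=\frac i2\int_0^T\big((k\bar c)(n^2t)+(kc)(n^2t)e^{2inY_t}\big)\,dt+O(n^{-1/2}).
\]
The term containing $e^{2inY}$ is also $O(n^{-1/2})$. To see this, apply It\^o's formula to $n^{-2}k_2(n^2t)e^{2inx}$, where $k_2(r):=\int_0^\infty e^{-2r'}(kc)(r+r')\,dr'$. Therefore
\[
X_T=W_T-\frac12\int_0^T\operatorname{Im}(k\bar c)(n^2t)\,dt+O(n^{-1/2})\quad\text{in }L_2 .
\]

In the first case $k\bar c=(\frac12+i)^{-1}$, so the deterministic shift equals $\frac25T$. In the second case, $c(r)-2^Ne^{-ir}$ has integral $O(h_0)$ over every interval of length at most one. Integration by parts gives $k(r)=2^Ne^{-ir}(\frac12+i)^{-1}+O(h_0)$, and then
\[
\int_r^{r+1}k\bar c=4^N(\tfrac12+i)^{-1}+O(h_0).
\]
The shift is thus $(\frac25\cdot4^N+O(h_0))T+o(1)$, which stays away from zero if $h_0$ is small. In neither case does $X_T$ converge in law to $W_T$.

\subsection{A trap}
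Let $\alpha<\alpha_\beta-1+\frac dp$. Increasing $\alpha$ if necessary, we may assume $\alpha>\frac dp-d$. Bernstein's inequalities then give $\|G(n\,\cdot)\|_{\cB^\alpha}\les n^{\alpha-d/p}$ for each $G\in C_c^\infty$. Fix $\vartheta>0$ with $\alpha+\vartheta<\alpha_\beta-1+\frac dp$. If $\beta<\frac12$, require also that $2+\vartheta\le1/\beta$. Put
\[
\Gamma:=n^{2+\vartheta},\qquad\tau:=\min\{\Gamma^{-1},n^{-1/\beta}\},\qquad\lambda:=n^{1+\vartheta}\tau^{1-\beta}\le n^{1+\vartheta-\alpha_\beta}.
\]
Take $(\gamma^0,\gamma^1)_t=\tau^\beta y(t/\tau)$ and $\gamma^2=0$, so that \eqref{loop} holds.

Let $F\in C_c^\infty(B_{1/2};\R^d)$ satisfy $F(x)=-x$ on $B_{1/4}$, and let $\chi\in C_c^\infty$ equal one on $B_{N+1}$. Define $g_2=0$ and
\[
g_1(x)=\lambda\sum_{j=0}^N(-1)^jF(nx-je_1),\qquad g_0(x)=\begin{cases}e_1,&\beta<\frac12,\\ \lambda\chi(nx)e_1,&\beta\ge\frac12.\end{cases}
\]
The nonconstant fields tend to zero in the norm of $\cB^\alpha$. In both cases $\tau^\beta g_0=e_1/n$ on $B_{(N+1)/n}$.

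Put $Y_t:=X_t-y^0(t/\tau)e_1/n$. By \eqref{omega}, until $|Y|$ reaches $\frac1{4n}$,
\[
dY_t=-\Gamma\omega(t/\tau)Y_t\,dt+dW_t .
\]
Let $Q_{s,t}:=\Gamma\int_s^t\omega(r/\tau)\,dr$, so that $Q_{s,t}\ge\Gamma(t-s)-1$. The solution of this linear equation is
\[
e^{-Q_{0,t}}W_t+\int_0^t(W_t-W_s)\,\Gamma\omega(s/\tau)\,e^{-Q_{s,t}}\,ds .
\]
For each $\theta\in(0,\frac12)$, it is bounded by a constant times $\|W\|_{C^\theta}\Gamma^{-\theta}$. Choose $\theta$ with $\theta(2+\vartheta)>1$, so that this bound is $o(1/n)$. Almost surely, for all large $n$, $|Y|$ does not reach $\frac1{4n}$ before time $T$. Hence $X\to0$ uniformly, almost surely. This completes the proof of Theorem~\ref{sharp}. \qed

\appendix
\section{Auxiliary proofs}\label{app}
\begin{proof}[Proof of Lemma~\ref{tools}]
H\"older's inequality and $|k*f|_p\le\|k\|_{L_1}|f|_p$ hold for the uniformly local norms. So do Bernstein's inequalities, as one sees by splitting the kernels over unit cubes. We use Bony's decomposition $mf=T_mf+T_fm+R(m,f)$ \cite[Section 2.8]{BCD}.

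(i) Let $\|m\|_{\nu\vee1}=\|f\|_\nu=1$, and put $\bar\nu:=(\nu\vee1)-\eta>d/p$. Since $m$ is bounded, $\|T_mf\|_\nu\les1$. Bernstein's inequality gives
\begin{equation}\label{bony}
|\Delta_jT_fm|_p\les2^{j(d/p+\eta-\nu)_+}2^{-j\bar\nu},\qquad|\Delta_jR(m,f)|_p\les2^{-j(\nu-\eta+\bar\nu-d/p)}.
\end{equation}
The first bound has an extra factor $1+j$ when $\nu=\eta+d/p<1$. For the second bound with $p\ge2$, estimate the products of blocks in $|\cdot|_{p/2}$. Their sum converges because $\nu-\eta+\bar\nu\ge1-2\eta>0$. If $p<2$, then $d=1$. In that case estimate the products in $|\cdot|_1$, using $|\Delta_km|_{p'}\les2^{k(2/p-1-\bar\nu)}$ for the conjugate exponent $p'$. The sum converges because $2(1-\eta-1/p)>0$. Both expressions in \eqref{bony} are $O(2^{-j(\nu-\eta)})$.

(ii) Let $\|f\|_0=1$. For $m\in E_1$, both expressions in \eqref{bony} are $O(2^{j(\eta-\delta)})$. For $m\in C^\kappa$, the corresponding bounds are $2^{j(\eta_+-\kappa)}$ and $\sum_{k\ge j}2^{k(\eta-\kappa)}$, which are again $O(2^{j(\eta-\delta)})$.

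In either case $m\in C^\delta$. The difference $\Delta_jT_mf-m\Delta_jf$ is a sum, over $|k-j|\les1$, of the terms $\Delta_j(m_k\Delta_kf)-m\Delta_j\Delta_kf$, where $m_k$ is the low-frequency factor in $T_mf$. We have $|m_k(y)-m(x)|\les2^{-k\delta}+|x-y|^\delta$. Integrating against the kernel of $\Delta_j$ bounds each term by a constant times $2^{j(\eta-\delta)}$.

This proves the commutator bound, and $\|mf\|_0\les1$ follows. For products of such factors, use $[\Delta_j,m\tilde m]f=[\Delta_j,m](\tilde mf)+m[\Delta_j,\tilde m]f$.

(iii) By (i), $E_1$ is an algebra. For small $c_0$, the Neumann series bounds $(\nabla\Psi)^{-1}$ in $E_1$. Since $\Psi$ is bi-Lipschitz,
\[
|\Delta_j((\Delta_kF)\circ\Psi^{\pm1})|_p\les\min\{1,2^{k-j}\}\,|\Delta_kF|_p .
\]
Thus composition is bounded on $\cB^\alpha$ for $0<\alpha<1$. This covers $E_1$ if $\eta>0$, and $E_0$ if $\eta<0$. The identities
\[
\nabla(F\circ\Psi)=(\nabla F\circ\Psi)\nabla\Psi,\qquad\nabla(F\circ\Psi^{-1})=(\nabla F\,(\nabla\Psi)^{-1})\circ\Psi^{-1},
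\]
together with (i), raise the index successively up to $2$. The bound on the inverse follows from $\Psi^{-1}-\id=-(\Psi-\id)\circ\Psi^{-1}$.

It remains to treat $E_0$ for $\eta>0$. For smooth $F$, use $(1-\Delta)^{-1}$ to write $F=G_0+\sum_i\partial_iG_i$ with $\|G_i\|_1\les\|F\|_0$. For $\Phi=\Psi^{\pm1}$ we have $(\nabla G_i)\circ\Phi=\nabla(G_i\circ\Phi)(\nabla\Phi)^{-1}$, and (i) gives the bound. For general $F\in E_0$, the composition is defined as the limit of $(S_nF)\circ\Phi$ in $E'_0$. The bound persists by lower semicontinuity.

(iv) The first estimate follows from (i), (iii) and
\[
F\circ\Psi-F\circ\Phi=\int_0^1\nabla F\circ(\theta\Psi+(1-\theta)\Phi)\,d\theta\cdot(\Psi-\Phi).
\]
Apply it to $S_nF$, and apply (iii) to $F-S_nF$. Since $\|\Psi-\Phi\|_1\les\|\Psi-\Phi\|_0^{1/2}$, we obtain
\[
\|F\circ\Psi-F\circ\Phi\|'_k\les\big(4^n\|\Psi-\Phi\|_0^{1/2}+2^{-n(\eta'-\eta)}\big)\|F\|_k
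\]
for every $n$. This gives the second estimate.

(v) Replacing $f^n$ by $S_kf^n$ changes both expressions by $O(2^{-k(\eta'-\eta)})$ in $E'_0$, uniformly in $n$. For fixed $k$, $S_kf^n\to S_kf$ locally uniformly. Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\end{document}
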